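\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dp}{\mathsf{D}^{\geq0}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\cm}{CM}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
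\DeclareMathOperator{\cok}{\mathsf{cok}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}

\begin{document}

\title[Subcategories of finite radius]{Subcategories of finite radius and a counterexample\\ to a conjecture of Dao and Takahashi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13C60, 13D45, 13H10}
\thanks{{\em Key words and phrases.} Cohen--Macaulay module, Gorenstein domain, local cohomology, radius, resolving subcategory}

\begin{abstract}
Let $R$ be a complete Noetherian local ring. The subcategories of finitely generated $R$-modules that have finite radius are characterized by annihilators of local cohomology. It is then shown that in every positive dimension there is a complete Gorenstein local domain with a module of depth zero whose resolving closure has finite radius. This disproves a conjecture of Dao and Takahashi.
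\end{abstract}
\maketitle

\section{Introduction}

In this paper rings are commutative and Noetherian, and $R$ is a local ring with maximal ideal $\fm$. We write $\md R$ for the category of finitely generated $R$-modules, and $\cm(R)$ for its full subcategory of maximal Cohen--Macaulay modules. Dao and Takahashi \cite{DT} attached to each subcategory of $\md R$ its radius, which counts the extensions needed to build the subcategory from the syzygies of one module. They showed that $\cm(R)$ has finite radius when $R$ is Cohen--Macaulay and complete with a perfect coefficient field \cite[Theorem II]{DT}. In the other direction they made the following prediction \cite[Conjecture 3.1]{DT}.

\begin{conj}[Dao--Takahashi]\label{conj}
Over a Cohen--Macaulay local ring $R$, every resolving subcategory $\x$ of $\md R$ of finite radius satisfies $\x\subseteq\cm(R)$.
\end{conj}

The conjecture is true for complete intersections \cite[Theorem I]{DT}. Sadeghi and Takahashi \cite[Theorems 1.2 and 1.3]{ST} proved it when $\x$ is closed under $R$-duals or under cosyzygies, and when $R$ has minimal multiplicity. They also proved it when the modules in $\x$ have bounded Betti numbers and $R$ is Gorenstein of codimension at most $4$ or multiplicity at most $11$. Later Mifune \cite{M} showed that the radius is infinite if $\x$ contains both a canonical module and a module of finite injective dimension outside $\cm(R)$. We show that the conjecture is false in general, and we determine what finiteness of the radius does say about depth.

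The first part of the paper deals with arbitrary subcategories. For a subcategory $\x$ of $\md R$ and an integer $i\ge0$, put
$$\fa_i(\x)=\bigcap_{M\in\x}\ann_R\hh^i_\fm(M).$$

\begin{thm}\label{A}
Let $R$ be an excellent local ring which is a homomorphic image of a Gorenstein local ring (for instance, any complete local ring). The following are equivalent for a subcategory $\x$ of $\md R$.
\begin{enumerate}[\rm(i)]
\item $\x$ has finite radius.
\item $\x$ has finite size.
\item $\dim R/\fa_i(\x)\le i$ for all $i\ge0$.
\end{enumerate}
\end{thm}

\noindent
Here the size is the variant of the radius in which syzygies are not allowed. The implication (i)$\Rightarrow$(iii) follows directly from \cite[Lemma 3.1]{ST}. The new implication is (iii)$\Rightarrow$(ii), which contains \cite[Theorem II]{DT} as a special case.

The second part constructs resolving subcategories whose local cohomology below the dimension is uniformly annihilated but not zero. This leads to our main result.

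\begin{thm}\label{B}
Let $k$ be a field which is not algebraic over a finite field, and let $d\ge1$. There exist a $d$-dimensional complete Gorenstein local domain $R$ with coefficient field $k$ and a finitely generated $R$-module $M$ such that:
\begin{enumerate}[\rm(i)]
\item $\depth M=0$;
\item every Betti number of $M$ is at most $4$;
\item the resolving closure $\res M$ has finite size, and hence finite radius.
\end{enumerate}
In particular, Conjecture \ref{conj} fails in every positive dimension.
\end{thm}

\noindent
By (ii), every module in $\res M$ has bounded Betti numbers. Thus the restriction on the codimension or multiplicity in \cite[Theorem 1.2(iii)]{ST} cannot be dropped. Since $R$ is Gorenstein, neither can the assumption of finite injective dimension in \cite{M}.

Our starting point is the complex with which Jorgensen and \c{S}ega \cite{JS} disproved a conjecture of Auslander, over Artinian rings due to Gasharov and Peeva \cite{GP}. Kimura, Lyle, Otake and Takahashi \cite{KLOT} discovered that such examples make the depth formula for tensor products fail; see also \cite{KLS}. We arrange for this failure to occur between a module $M$ of depth zero and a finite birational extension $N$ of $R$. The conductor of $N$ then annihilates the lower local cohomology of every module in $\res M$, however many extensions were used to build that module.

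Section 2 fixes notation and records the tools we need. Theorem \ref{A} is proved in Section 3, and Theorem \ref{B} in Section 4. The latter section ends with a smaller, non-reduced counterexample given by explicit equations.

\section{Notation and preliminary results}

Modules are finitely generated, except for local cohomology modules. Subcategories are full and closed under isomorphisms. We write $\Omega^iM$ or $\Omega_R^iM$ for the $i$-th syzygy of $M$, and $\add\x$ for the subcategory of direct summands of finite direct sums of modules in $\x$. The trivial extension of a ring $B$ by a module $L$ is denoted by $B\ltimes L$.

\begin{dfn}
A subcategory of $\md R$ is \emph{resolving} if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms. The smallest resolving subcategory containing $M$ is denoted by $\res M$.
\end{dfn}

\begin{dfn}[{\cite[Sections 2 and 5]{DT}}]
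Let $C$ be an $R$-module. Put $[C]_1=\add\{R,\Omega^iC\mid i\ge0\}$. For $n>1$, let $[C]_n$ consist of the direct summands of the modules $Z$ admitting an exact sequence $0\to X\to Z\to Y\to0$ with $X\in[C]_{n-1}$ and $Y\in[C]_1$. Define $|C|_n$ in the same way, starting from $|C|_1=\add C$. The \emph{radius} (resp. \emph{size}) of a subcategory $\x$ is the infimum of the integers $n\ge0$ such that $\x\subseteq[C]_{n+1}$ (resp. $\x\subseteq|C|_{n+1}$) for some $C\in\md R$.
\end{dfn}

As is stressed after \cite[Definition 2.3]{DT}, the center $C$ need not belong to $\x$. The proofs in \cite{ST} use the definition in this sense too.

An extension of a module in $|C|_b$ by a module in $|C|_a$ lies in $|C|_{a+b}$, by induction on $b$. Hence the extensions between two subcategories of finite size form a subcategory of finite size. In particular, finiteness of the size is not affected by adding or removing free summands.

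We use the following theorem of Dey, Lank and Takahashi. Its equicharacteristic case, which suffices for Theorem \ref{B}, is due to Iyengar and Takahashi \cite[Theorem 5.3]{IT}.

\begin{thm}[{\cite[Corollary 3.12]{DLT}}]\label{sg}
Let $S$ be an excellent local ring. There is an integer $s\ge0$ such that the $s$-th syzygies of $S$-modules form a subcategory of $\md S$ of finite size.
\end{thm}

It is convenient to extend the notion of size to complexes. Let $\Dp(R)$ consist of the objects $Y$ of the bounded derived category of $\md R$ with $\hh^i(Y)=0$ for all $i<0$.

\begin{dfn}
Let $Y\in\Dp(R)$, and let $F$ be a free resolution of $Y$, that is, a bounded above complex of finite free modules quasi-isomorphic to $Y$. Put
$$\cok Y=\Coker(F^{-1}\to F^0).$$
This module is unique up to free summands, because $F$ is the direct sum of the minimal free resolution and a split exact complex. A class $\y\subseteq\Dp(R)$ has \emph{finite size} if $\{\cok Y\mid Y\in\y\}$ does. For a class of modules this agrees with the previous definition.
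\end{dfn}

\begin{lem}\label{cok}
\begin{enumerate}[\rm(i)]
\item With the notation above, $F^{\le0}$ is a free resolution of $\cok Y$, the module $\hh^0(Y)$ embeds in $\cok Y$, and there is an exact triangle $Y\to\cok Y\to F^{>0}[1]\to$.
\item The finite direct sums of copies of one object of $\Dp(R)$ form a class of finite size.
\item If $\y',\y''\subseteq\Dp(R)$ have finite size, then so does the class of all $Y$ admitting an exact triangle $Y'\to Y\to Y''\to$ with $Y'\in\y'$ and $Y''\in\y''$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the definitions and the exact sequence $0\to F^{>0}\to F\to F^{\le0}\to0$, and (ii) is clear.

In (iii), note that $Y\in\Dp(R)$. Take free resolutions $F',F''$ of $Y',Y''$, and represent $Y''\to Y'[1]$ by a chain map. This gives a degreewise split exact sequence $0\to F'\to F\to F''\to0$ in which $F$ is a free resolution of $Y$. Truncate it in degrees $\le0$. As $\hh^{-1}(Y'')=0$, we obtain an exact sequence $0\to\cok Y'\to\cok Y\to\cok Y''\to0$, and the assertion follows.
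\end{proof}

For a possibly unbounded complex $Y$, let $\hh_\fm^i(Y)$ be the cohomology of the tensor product of $Y$ with the \v{C}ech complex on generators of $\fm$, and put $\depth Y=\inf\{i\mid\hh^i_\fm(Y)\ne0\}$. One has $\depth Y[-1]=\depth Y+1$, and an exact triangle $Y'\to Y\to Y''\to$ gives
$$\depth Y\ge\min\{\depth Y',\depth Y''\}.$$
Depth is unchanged by restriction of scalars along a finite local homomorphism. For a nonzero $R$-module $L$, we set
$$\E(L)=\{X\in\md R\mid\depth(X\lt_RL)\ge\depth L\}.$$

\begin{lem}\label{E}
Let $L$ be a nonzero $R$-module.
\begin{enumerate}[\rm(i)]
\item The subcategory $\E(L)$ is resolving.
\item Let $L'$ be an $R$-module and $a\in R$. Suppose that multiplication by $a$ on $L'$ factors through a finite direct sum of copies of $L$. Then $a\hh_\fm^i(X\lt_RL')=0$ for all $X\in\E(L)$ and $i<\depth L$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $\E(L)$ contains $R$ and is closed under direct summands. An exact sequence $0\to X'\to X\to X''\to0$ gives exact triangles $X'\to X\to X''\to$ and $X''[-1]\to X'\to X\to$. Applying $-\lt_RL$ to these proves (i). In (ii), multiplication by $a$ on $\hh_\fm^i(X\lt_RL')$ factors through a direct sum of copies of $\hh^i_\fm(X\lt_RL)=0$.
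\end{proof}

\section{Finite radius and annihilators of local cohomology}

This section is devoted to Theorem \ref{A}. We assume that $R$ is excellent and is a homomorphic image of a Gorenstein local ring. Let $(-)^\dagger$ denote $\RHom_R(-,\mathbb{D})$, where $\mathbb{D}$ is the normalized dualizing complex. This is a duality on the bounded derived category of $\md R$. For an $R$-module $M$, put $K_i(M)=\hh^{-i}(M^\dagger)$. By local duality \cite[Corollaries 3.5.9 and 3.5.11]{BH}, we have $K_i(M)=0$ unless $0\le i\le\dim M$, and
$$\ann_RK_i(M)=\ann_R\hh^i_\fm(M),\qquad\dim K_i(M)\le i.$$

\begin{lem}\label{shift}
Let $S$ be a homomorphic image of $R$. There is an integer $s\ge0$ such that for each $j\ge s$ the class $\{H[-j]\mid H\in\md S\}\subseteq\Dp(R)$ has finite size.
\end{lem}

\begin{proof}
Take $s$ as in Theorem \ref{sg}, and fix $j\ge s$. The object $H[-j]$ is isomorphic to a complex
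$$0\to\Omega_S^jH\to L_{j-1}\to\cdots\to L_0\to0$$
placed in degrees $0,\dots,j$, where the $L_l$ are free $S$-modules. Its brutal truncations exhibit it as an iterated extension of the $j+1$ objects $\Omega^j_SH$ and $L_{j-l}[-l]$ for $1\le l\le j$. The modules $\Omega_S^jH$ are $s$-th syzygies over $S$, so they form a class of finite size over $S$, and hence over $R$. Now apply Lemma \ref{cok}(ii) and (iii).
\end{proof}

\begin{lem}\label{dual}
Let $i\ge0$, and let $S$ be a homomorphic image of $R$ with $\dim S\le i$. Then the class $\{K^\dagger[-i]\mid K\in\md S\}$ is contained in $\Dp(R)$ and has finite size.
\end{lem}

\begin{proof}
For every $S$-module $K$, the cohomology of $K^\dagger[-i]$ lies in degrees $0,\dots,i$ and consists of $S$-modules. Let $s$ be as in Lemma \ref{shift}. Dualizing the exact sequences $0\to\Omega_S^{j+1}K\to L_j\to\Omega_S^jK\to0$, with $L_j$ free over $S$, gives exact triangles
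$$(\Omega_S^{j+1}K)^\dagger[-i-j-1]\to(\Omega_S^jK)^\dagger[-i-j]\to L_j^\dagger[-i-j]\to\qquad(0\le j<s)$$
with terms in $\Dp(R)$. The third term is a direct sum of copies of $S^\dagger[-i-j]$. By Lemma \ref{cok}, it is therefore enough to show that the objects $Z=(\Omega_S^sK)^\dagger[-i-s]$ form a class of finite size.

The cohomology of $Z$ lies in degrees $s,\dots,s+i$ and consists of $S$-modules. The soft truncations of $Z$ exhibit it as an iterated extension of the objects $\hh^j(Z)[-j]$ with $s\le j\le s+i$. Lemmas \ref{shift} and \ref{cok}(iii) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(ii)$\Rightarrow$(i). This holds because $|C|_n\subseteq[C]_n$.

(i)$\Rightarrow$(iii). Suppose $\x\subseteq[C]_n$. According to \cite[Lemma 3.1]{ST}, the ideal
$$\Big(\prod_{j=0}^i\ann_R\hh_\fm^j(R)\cdot\ann_R\hh_\fm^j(C)\Big)^n$$
annihilates $\hh^i_\fm(M)$ for every $M\in[C]_n$, so it is contained in $\fa_i(\x)$. Each factor defines a closed subset of dimension at most $i$. Hence $\dim R/\fa_i(\x)\le i$.

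(iii)$\Rightarrow$(ii). Let $d=\dim R$. For $M\in\x$ put $Y_i(M)=(\tau^{\le-i}(M^\dagger))^\dagger$, where $\tau$ denotes soft truncation. Then $Y_0(M)\cong M$ and $Y_{d+1}(M)=0$. The truncation triangles of $M^\dagger$ dualize to exact triangles
$$K_i(M)^\dagger[-i]\to Y_i(M)\to Y_{i+1}(M)\to\qquad(0\le i\le d).$$
Each $K_i(M)$ is a module over $R/\fa_i(\x)$, a ring of dimension at most $i$ which does not depend on $M$. By Lemma \ref{dual}, the left terms form a class of finite size as $M$ runs through $\x$. Descending induction on $i$, using Lemma \ref{cok}(iii), shows that $\{Y_i(M)\mid M\in\x\}$ is contained in $\Dp(R)$ and has finite size. The case $i=0$ is the assertion.
\end{proof}

Condition (iii) is automatic for $i\ge\dim R$, so we get the following. Its case $n=0$ extends \cite[Theorem II]{DT}.

\begin{cor}\label{gcm}
Let $R$ be a complete local ring and $n\ge0$. The modules $M$ such that $\fm^n\hh^i_\fm(M)=0$ for all $i<\dim R$ form a subcategory of finite size.
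\end{cor}

\section{Resolving subcategories with bounded local cohomology}

This section is devoted to Theorem \ref{B}. Once an element $u$ is fixed, we write $\ov L=L/uL$ for a ring or module $L$. The first lemma, which is used twice, realizes certain trivial extensions as hypersurface sections of Gorenstein domains. Its last step is a quadratic quotient of a Rees algebra, a construction studied by Barucci, D'Anna and Strazzanti \cite{BDS}.

\begin{lem}\label{dom}
Let $(P,\fn,k)$ be a complete Gorenstein local domain, and let $0\ne u\in\fn$. Let $W$ be a maximal Cohen--Macaulay $P$-module with $uP^r\subseteq W\subseteq P^r$ for some $r\ge1$. Put $\ov W^*=\Hom_{\ov P}(\ov W,\ov P)$. Then there are module-finite extensions of domains $P\subseteq R\subseteq N$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $R$ is a complete Gorenstein local ring with residue field $k$.
\item $N$ is a free $P$-module, and $u^6N\subseteq R$.
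\item $\ov R\cong(\ov P\ltimes\ov W)\ltimes\Hom_{\ov P}(\ov P\ltimes\ov W,\ov P)$ as $\ov P$-algebras.
\item $\ov R$ has a filtration by ideals whose factors are $\ov P,\ov W,\ov W^*,\ov P$, where $\ov R$ acts on each factor through the projection $\ov R\to\ov P$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with two observations on a domain $B$ which is a module-finite extension of $P$. First, $B$ is a complete local ring. Second, for each $m\ge2$ there is $c\in uB$ such that $X^m-c$ is irreducible over the fraction field of $B$. Indeed, as $\dim B>0$, this field has a discrete valuation. Take a uniformizer $f/g$ with $f,g\in B$. Then $X^m-f/g$ is irreducible by Eisenstein's criterion, and $c=(ug)^m\cdot f/g$ works.

We can thus find a domain $N_1=P[\theta]\cong P[X]/(X^{r+1}-c_1)$. It is Gorenstein, so $\Hom_P(N_1,P)\cong N_1$ as $N_1$-modules. Identify $P^r$ with $P\theta\oplus\cdots\oplus P\theta^r$, and put
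$$B=P\oplus u^2W\subseteq N_1.$$
Then $u^3N_1\subseteq B$, and so $(u^2W)(u^2W)\subseteq u^4N_1\subseteq uB$. Hence $B$ is a subring of $N_1$ with the same fraction field, and $\ov B\cong\ov P\ltimes\ov W$.

The ring $B$ is Cohen--Macaulay with canonical module $\Hom_P(B,P)$. The inclusion $u^3N_1\subseteq B$ has cokernel killed by $u^3$. It therefore induces an injective $B$-linear map
$$\Hom_P(B,P)\to\Hom_P(u^3N_1,P)\cong N_1$$
whose cokernel is killed by $u^3$. Multiplying the image by $u^3$, we obtain an ideal $K\cong\Hom_P(B,P)$ of $B$ with $u^6N_1\subseteq K$.

Choose $c_2\in uB$ which is not a square in the fraction field of $B$. Let $\eta^2=c_2$, and put
$$R=B\oplus K\eta\ \subseteq\ N=N_1\oplus N_1\eta.$$
Then $N$ is a domain and (ii) holds. Since $(K\eta)(K\eta)\subseteq uB$, we see that $R$ is a subring of $N$ and that $\ov R\cong\ov B\ltimes\ov K$. By \cite[Theorems 3.3.5 and 3.3.7]{BH}, $\ov K$ is the canonical module $\Hom_{\ov P}(\ov B,\ov P)$ of $\ov B$. This proves (iii). The trivial extension of a Cohen--Macaulay local ring by its canonical module is Gorenstein (see the proof of \cite[Theorem 3.3.6]{BH}). Thus $\ov R$ is Gorenstein with residue field $k$, and (i) follows. The filtration in (iv) is
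$$\ov R\ \supseteq\ \ov W\oplus\ov K\ \supseteq\ \ov K\ \supseteq\ \Hom_{\ov P}(\ov B/\ov W,\ov P)\ \supseteq\ 0.\qedhere$$
\end{proof}

The matrices and the module of length two in the next lemma are those of Jorgensen and \c{S}ega \cite[Lemma 2.2 and Proposition 3.1]{JS}. We need them over an Artinian reduction of a Gorenstein domain, so we verify their properties in that setting.

\begin{lem}\label{js}
Let $k$ be a field which is not algebraic over a finite field. There exist a one-dimensional complete Gorenstein local domain $Q$ with coefficient field $k$, a nonzero nonunit $u\in Q$, an exact complex
$$T=(\cdots\to T_{i+1}\xrightarrow{\partial_{i+1}}T_i\xrightarrow{\partial_i}T_{i-1}\to\cdots)$$
of free modules of rank two over $A=Q/uQ$, and a surjective $k$-algebra homomorphism $A\to D=k[\varepsilon]/(\varepsilon^2)$, such that $\hh_i(T\otimes_AD)\ne0$ if and only if $i\in\{0,-1\}$.
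\end{lem}

\begin{proof}
Choose $\alpha\in k^\times$ of infinite order. Let $V=k[[t^4,t^5,t^6]]$, with maximal ideal $\fn$, and put $u=t^4$, $v=t^5$, $z=t^6$. The ring $\ov V$ has basis $1,v,z,vz$, and $\ov V=k[v,z]/(v^2,z^2)$. In particular $V$ is Gorenstein.

Call a $\ov V$-module \emph{good} if it is free over both $k[v]/(v^2)$ and $k[z]/(z^2)$. Good modules are closed under extensions and under $\Hom_{\ov V}(-,\ov V)\cong\Hom_k(-,k)$. The modules $\ov V$ and $\ov V/(z+\lambda v)$ for $\lambda\in k^\times$ are good. For the ideal $I_\lambda=(u,z+\lambda v)$ of $V$, we have
$$uV/uI_\lambda\cong\ov V/(z+\lambda v),\qquad I_\lambda/uV=(z+\lambda v)\ov V\cong\ov V/(z-\lambda v).$$
Hence $I_\lambda/uI_\lambda$ is good. Put $W=I_\alpha\oplus I_1\subseteq V^2$. Then $\ov W$ and $\ov W^*$ are good.

Let $Q$ be the Gorenstein domain obtained by applying Lemma \ref{dom} to $V,u,W$. The ring $A=\ov Q$ contains $\ov V\ltimes\ov W$. Let $x,y\in\ov W$ be the classes of $(u,0),(0,u)\in W$. In $A$ we have
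\begin{equation}\label{rel}
v^2=z^2=x^2=y^2=xy=(z+\alpha v)x=(z+v)y=0.
\end{equation}
Put $T_i=A^2$ and
$$\partial_i=\begin{pmatrix}v&\alpha^ix\\y&z\end{pmatrix}\qquad(i\in\mathbb{Z}).$$
The relations \eqref{rel} give $\partial_i\partial_{i+1}=0$. Let $L$ be a good module, regarded as an $A$-module through $A\to\ov V$. Then $x$ and $y$ act as zero on $L$. Thus $T\otimes_AL$ is the direct sum of $\cdots\xrightarrow{v}L\xrightarrow{v}\cdots$ and $\cdots\xrightarrow{z}L\xrightarrow{z}\cdots$, which are exact. By Lemma \ref{dom}(iv), the $A$-module $A$ is filtered by such modules. Hence $T$ is exact.

The cotangent space of $\ov V\ltimes\ov W$ is $kv\oplus kz\oplus W/\fn W$. As $u\notin\fn^2$, the elements $v,z,x,y$ are linearly independent in it. So there is a $k$-algebra homomorphism $A\to\ov V\ltimes\ov W\to D$ which sends all four to $\varepsilon$. The differentials of $T\otimes_AD$ are $\varepsilon a_i$, where $a_i=\left(\begin{smallmatrix}1&\alpha^i\\1&1\end{smallmatrix}\right)$. Regarding $a_i$ as an endomorphism of $k^2$, we get an isomorphism of vector spaces
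$$\hh_i(T\otimes_AD)\cong\Ker a_i\oplus\Coker a_{i+1}.$$
The determinant $1-\alpha^i$ of $a_i$ vanishes exactly when $i=0$, which gives the last assertion.
\end{proof}

We now define the ring of Theorem \ref{B}. The notation below is kept until the end of the proof of that theorem.

\begin{con}\label{con}
Let $Q,u,A,T,D$ be as in Lemma \ref{js}, and let $d\ge1$. Put $P=Q[[w_1,\dots,w_{d-1}]]$, with maximal ideal $\fn$. Then $\ov P=A[[w_1,\dots,w_{d-1}]]$ is Gorenstein of dimension $d-1$ and is flat over $A$. Regard $D$ as a quotient ring of $\ov P$ by sending each $w_j$ to zero. Let $E=\Omega_{\ov P}^{d-1}D$, which is a maximal Cohen--Macaulay $\ov P$-module. Choose an exact sequence
$$0\to W\to P^r\to E\to0$$
with $r\ge1$. Then $uP^r\subseteq W$, and $W$ is maximal Cohen--Macaulay over $P$ by the depth lemma. Since $uP^r/uW\cong E$, there is an exact sequence of maximal Cohen--Macaulay $\ov P$-modules
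\begin{equation}\label{four}
0\to E\to\ov W\to\ov P^{\,r}\to E\to0.
\end{equation}
Let $P\subseteq R\subseteq N$ be the rings obtained by applying Lemma \ref{dom} to $P,u,W$. Thus $R$ is a $d$-dimensional complete Gorenstein local domain with coefficient field $k$. We regard $\ov P$-modules as $R$-modules through $R\to\ov R\to\ov P$. The $R$-modules $N$ and $\ov P$ have depths $d$ and $d-1$, respectively. Put
$$\x=\E(N)\cap\E(\ov P)\subseteq\md R.$$
This subcategory is resolving by Lemma \ref{E}(i).
\end{con}

\begin{prop}\label{ann}
There is an integer $n$ such that $\fm^n\hh^i_\fm(X)=0$ for all $X\in\x$ and $i<d$.
\end{prop}

\begin{proof}
Since $D$ has finite length, $E$ is locally free on the punctured spectrum of $\ov P$. By \eqref{four}, so is $L=\ov W\oplus\ov W^*$. Choose $b>0$ such that $\fn^b$ annihilates $\Ext^1_{\ov P}(L,\Omega_{\ov P}L)$. Then multiplication on $L$ by any element of $\fn^b$ factors through a finite free $\ov P$-module.

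Let $X\in\x$ and $j<d-1$. We have $\hh_\fm^j(X\lt_R\ov P)=0$, and Lemma \ref{E}(ii) shows that $\fn^b$ annihilates $\hh_\fm^j(X\lt_RL)$. By the filtration in Lemma \ref{dom}(iv), the ideal $\fn^{2b}$ annihilates $\hh_\fm^j(X\lt_R\ov R)$. As $R/u^6R$ is filtered by six copies of $\ov R$, we obtain
\begin{equation}\label{kill}
\fn^{12b}\hh_\fm^j(X\lt_RR/u^6R)=0\qquad(j<d-1).
\end{equation}

Now let $i<d$, and consider the exact sequence
$$\hh_\fm^{i-1}(X\lt_RR/u^6R)\to\hh_\fm^i(X)\xrightarrow{u^6}\hh_\fm^i(X).$$
Multiplication by $u^6$ on $R$ factors as $R\hookrightarrow N\xrightarrow{u^6}R$. So the second map is zero by Lemma \ref{E}(ii), and \eqref{kill} gives $\fn^{12b}\hh^i_\fm(X)=0$. The ideal $\fn^{12b}R$ is $\fm$-primary and does not depend on $X$.
\end{proof}

It remains to find a module of depth zero in $\x$. It will come from the homology of $T\otimes_A\ov R$.

\begin{lem}\label{hom}
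The module $\bigoplus_{i\in\mathbb{Z}}\hh_i(T\otimes_A\ov R)$ is nonzero and has finite length.
\end{lem}

\begin{proof}
For a $\ov P$-module $L$, put $h_i(L)=\hh_i(T\otimes_AL)$ and $L^*=\Hom_{\ov P}(L,\ov P)$. A short exact sequence induces a long exact sequence of the $h_i$. These functors vanish on free modules, since $\ov P$ is flat over $A$. In particular $h_i(\Omega_{\ov P}L)\cong h_{i+1}(L)$.

Let $\mathcal{F}$ be the class of $\ov P$-modules $L$ such that $\bigoplus_ih_i(L)$ has finite length. It contains $D$ and the free modules. If two terms of a short exact sequence lie in $\mathcal{F}$, then so does the third. Hence $E\in\mathcal{F}$, and $\ov W\in\mathcal{F}$ by \eqref{four}.

We have $\Ext_{\ov P}^j(D,\ov P)=0$ for $j<d-1$. The module $\Ext^{d-1}_{\ov P}(D,\ov P)$ is the canonical module of the Gorenstein ring $D$, so it is isomorphic to $D$. Dualizing the resolution that defines $E$ therefore gives an exact sequence
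$$0\to L_0^*\to\cdots\to L_{d-2}^*\to E^*\to D\to0$$
with each $L_j$ free; for $d=1$ this reads $E^*\cong D$. Thus $E^*\in\mathcal{F}$. The dual of \eqref{four} is exact, because its terms are maximal Cohen--Macaulay over the Gorenstein ring $\ov P$. Hence $\ov W^*\in\mathcal{F}$. As a $\ov P$-module, $\ov R$ is isomorphic to $\ov P\oplus\ov W\oplus\ov W^*\oplus\ov P$, so $\ov R\in\mathcal{F}$.

Finally, $h_i(E)\cong h_{i+d-1}(D)$ is nonzero for $i=1-d$ and is zero for $i>1-d$. Let $E'$ be the image of $\ov W\to\ov P^{\,r}$ in \eqref{four}. Then $h_{2-d}(E')\cong h_{3-d}(E)=0$. So $h_{1-d}(E)$ embeds in $h_{1-d}(\ov W)$, which is a direct summand of $h_{1-d}(\ov R)$.
\end{proof}

\begin{prop}\label{zero}
The subcategory $\x$ contains a module $M$ of depth zero whose Betti numbers are at most $4$.
\end{prop}

\begin{proof}
By Lemma \ref{hom}, there is a largest integer $s$ with $\hh_s(T\otimes_A\ov R)\ne0$. The $A$-module $G=\Coker\partial_s$ has the free resolution $\cdots\to T_{s+1}\to T_s\to T_{s-1}\to0$. Put
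$$Y=(G\lt_A\ov R)[-1],$$
regarded as a complex of $R$-modules. We have $\hh^j(Y)=0$ for $j>1$, and
$$\hh^{-j}(Y)=\Tor_{j+1}^A(G,\ov R)=\hh_{s+j}(T\otimes_A\ov R)\qquad(j\ge0).$$
Hence $Y\in\Dp(R)$, and $\hh^0(Y)$ is a nonzero module of finite length. Let $F$ be the minimal free resolution of $Y$ over $R$, and let $M=\cok Y$ be computed from $F$. By Lemma \ref{cok}(i), $\hh^0(Y)$ embeds in $M$, so $\depth M=0$. As $F^j=0$ for $j>1$, the same lemma gives an exact triangle
\begin{equation}\label{t1}
Y\to M\to F^1\to,
\end{equation}
where the free module $F^1$ is placed in degree zero.

Let $L$ be an $R$-module. Then $Y\lt_RL\cong G\lt_A(\ov R\lt_RL)[-1]$. The complex of $\ov R$-modules $\ov R\lt_RL$ has cohomology $(0:_Lu)$ in degree $-1$ and $\ov L$ in degree $0$, and no other cohomology. Its truncation triangle yields an exact triangle
\begin{equation}\label{t2}
G\lt_A(0:_Lu)\to Y\lt_RL\to(G\lt_A\ov L)[-1]\to.
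\end{equation}
We apply this to three modules $L$. Note that depths may be computed over $P$, and that $G\lt_A\ov P\cong G[[w_1,\dots,w_{d-1}]]$ is a module of depth $d-1$.

Take $L=N$. Then $(0:_Nu)=0$, and $\ov N$ is a free $\ov P$-module. So \eqref{t2} gives $\depth(Y\lt_RN)\ge d$. Applying $-\lt_RN$ to \eqref{t1}, we get $\depth(M\lt_RN)\ge d$.

Take $L=\ov P$. The outer terms of \eqref{t2} have depths $d-1$ and $d$, so $\depth(Y\lt_R\ov P)\ge d-1$. Applying $-\lt_R\ov P$ to \eqref{t1}, we get $\depth(M\lt_R\ov P)\ge d-1$. We have now shown that $M\in\x$.

Take $L=k$. Each $\Tor_j^A(G,k)$ has dimension at most $2$. By \eqref{t2}, each $F^j\otimes_Rk=\hh^j(Y\lt_Rk)$ has dimension at most $4$. Since $F^{\le0}$ is a free resolution of $M$, this bounds the Betti numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $R$ and $\x$ from Construction \ref{con}, and $M$ from Proposition \ref{zero}. Then (i) and (ii) hold. As $\x$ is resolving, it contains $\res M$. Proposition \ref{ann} and Corollary \ref{gcm} show that $\x$ has finite size, which gives (iii).
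\end{proof}

If one does not ask for a Gorenstein domain, a counterexample can be written down directly.

\begin{ex}
Let $\alpha\in k^\times$ have infinite order. Let $A$ be the quotient of $k[v,z,x,y]$ by the relations \eqref{rel}; this is one of the rings of \cite{GP}. Put
$$P=A[[u]],\qquad I=(u,v-z,v-x,v-y)P,\qquad R=P\ltimes I,$$
and let $M$ be the cokernel of $\left(\begin{smallmatrix}v&x\\y&z\end{smallmatrix}\right)\colon R^2\to R^2$. Then $R$ is a one-dimensional complete Cohen--Macaulay local ring, $\depth M=0$, and $\res M$ has finite radius.
\end{ex}

\begin{proof}
The ring $R$ is local, and is finite and free over $k[[u]]$. The matrices $\partial_i$ of Lemma \ref{js} define an exact complex $T$ over $A$ by \cite[Lemma 2.2]{JS}. We have $P/I\cong D$, with $v,z,x,y$ all mapping to $\varepsilon$. Thus
$$\hh_i(T\otimes_AR)\cong\hh_i(T\otimes_AI)\cong\hh_{i+1}(T\otimes_AD).$$
By the computation in Lemma \ref{js}, this is zero for $i\ge0$, and is nonzero of finite length for $i=-1$. Hence $M=\Coker(\partial_0\otimes_AR)$ has depth zero and is resolved by $T_{\ge-1}\otimes_AR$. Regard $P=R/I$ as an $R$-module. Then $M\lt_RP\cong(\Coker\partial_0)[[u]]$ has depth one, so $\res M\subseteq\E(P)$.

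Let $X\in\E(P)$. The exact sequence $0\to I\to R\to P\to0$ shows that $\hh^0_\fm(X)$ is a quotient of $\hh_\fm^0(X\lt_RI)$. Multiplication by $u$ on $I$ factors as $I\hookrightarrow P\xrightarrow{u}I$. By Lemma \ref{E}(ii), we get $u\hh^0_\fm(X)=0$. As $uR$ is $\fm$-primary, Corollary \ref{gcm} applies.
\end{proof}

\begin{rmk}
The constructions above need an element of infinite order in $k^\times$, and the domains in Theorem \ref{B} are not normal. We do not know whether Conjecture \ref{conj} holds over normal rings, or over rings with finite residue field. Nor do our examples decide the variant in which the center of the ball is required to lie in the subcategory.
\end{rmk}

\end{document}
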